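\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Sampling projections from a penalized determinant]
{Sampling projections from a penalized determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Krieg, Pozharska, Ullrich and Ullrich that every $n$-dimensional space of bounded functions is the range of a projection that uses $2n$ function values and has norm at most $C\sqrt n$. The points nearly maximize a Gram determinant that is discounted by a fixed factor per point. We also find the best constant, $C=\sqrt2$, and the optimal order of the norm for smaller oversampling.
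\end{abstract}

\maketitle

\section{Introduction}

By the \emph{theorem of Kadets and Snobar}~\cite{KS}, every $n$-dimensional subspace $V_n$ of a normed space is the range of a projection $P$ with $\|P\|\le\sqrt n$. Such bounds matter in approximation theory because the identity $f-Pf=(I-P)(f-g)$, $g\in V_n$, gives
\begin{equation}\label{eq:lebesgue}
 \|f-Pf\|\,\le\,(1+\|P\|)\,\inf_{g\in V_n}\|f-g\|.
\end{equation}

If $f$ is a function, one would like to compute $Pf$ from a few of its values. Let $B(D)$ be the space of bounded complex-valued functions on a set $D$, with the supremum norm $\|\cdot\|_\infty$. A projection of $B(D)$ onto $V_n$ is a \emph{sampling projection with $m$ samples} if
\[
 Pf=\sum_{i=1}^m f(x_i)\,\varphi_i
\]
for some $x_1,\dots,x_m\in D$ and $\varphi_1,\dots,\varphi_m\in V_n$. The points need not be distinct. With $m=n$ one can achieve $\|P\|\le n+1$, see Novak~\cite[Lemma~1.2.2]{Novak}. Krieg, Pozharska, Ullrich and Ullrich discovered that twice as many samples suffice to reach the Kadets--Snobar order.

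\begin{theorem}[{\cite[Thm.~1]{KPUU}}]\label{thm:main}
For every set $D$ and every $n$-dimensional subspace $V_n\subset B(D)$, there is a sampling projection $P$ onto $V_n$ with $2n$ samples and $\|P\|\le C\sqrt n$, where $C$ is an absolute constant.
\end{theorem}

The purpose of this note is a simpler proof. We divide the Gram determinant of a point set by a fixed factor for each point, and nearly maximize the result over point sets of \emph{all} sizes. Since adding a point gains little, the projection has small norm. Since removing a point gains little, there are few points. Both conclusions are read off from
\begin{equation}\label{eq:rank-one}
 \det(I_n\pm vv^*)\,=\,1\pm\|v\|_2^2,\qquad v\in\C^n,
\end{equation}
which holds because the matrix multiplies $v$ by $1\pm\|v\|_2^2$ and fixes $v^\perp$.

\medskip

The same argument gives a \emph{discretization} of the uniform norm with any number $m\ge n$ of points.

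\begin{theorem}\label{thm:disc}
Let $V_n\subset B(D)$ have dimension $n$, and let $m\ge n$ and $\eps>0$. Then some multiset $X\subset D$ with $|X|\le m$ satisfies
\[
 \|f\|_\infty\,\le\,\sqrt{\frac{n+\eps}{m-n+1}}\,
 \Big(\sum_{x\in X}|f(x)|^2\Big)^{1/2}
 \qquad\text{for all } f\in V_n.
\]
\end{theorem}

For $m=2n$ and $\eps=1$, this is \cite[Thm.~2]{KPUU} with the constant $1$ in place of $42$. For finite $D$ the inequality is known from matrix theory, see Remark~\ref{rem:exchange}. As in~\cite{KPUU}, the associated projection is the unweighted \emph{least-squares} method
\[
 A(X,V_n)f\,:=\,\underset{g\in V_n}{\rm argmin}\ \sum_{x\in X}|f(x)-g(x)|^2.
\]

\begin{theorem}\label{thm:LS}
The multiset in Theorem~\ref{thm:disc} can be chosen such that $A(X,V_n)$ is a sampling projection onto $V_n$ with $m$ samples and
\[
 \|A(X,V_n)\|\,\le\,\sqrt{\frac{m\,(n+\eps)}{m-n+1}}\,.
\]
In particular, Theorem~\ref{thm:main} holds with $C=\sqrt2$.
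\end{theorem}

Two examples show that the short proof loses very little:
\begin{itemize}
 \item Theorem~\ref{thm:main} is false for every $C<\sqrt2$.
 \item For $n\le m<2n$, Theorem~\ref{thm:LS} is optimal up to a factor $4$ as $\eps\to0$. Thus the smallest norm that can be guaranteed with $n+\lfloor n^\alpha\rfloor$ samples, $0\le\alpha<1$, has order $n^{1-\alpha/2}$. This answers a question from the introduction of~\cite{KPUU}.
\end{itemize}

\medskip

The note has three further sections:
\begin{itemize}
 \item Section~\ref{sec:det} contains the entire proof of Theorem~\ref{thm:main}.
 \item Section~\ref{sec:disc} obtains Theorems~\ref{thm:disc} and~\ref{thm:LS} by changing two parameters.
 \item Section~\ref{sec:OR} treats sampling numbers and the lower bounds.
\end{itemize}

\smallskip

\begin{remark}[Proofs via subsampling]\label{rem:subsampling}
The proof in~\cite{KPUU} has two stages. The theorem of Kiefer and Wolfowitz~\cite{KW} supplies a probability measure $\varrho$ with $\|f\|_\infty\le\sqrt{n+\eps}\,\|f\|_{L_2(\varrho)}$ on $V_n$. This measure is then replaced by $2n$ points using~\cite{BSU}, which combines random sampling with the barrier method of Batson, Spielman and Srivastava~\cite{BSS}. Chkifa, Dolbeault, Krieg and Ullrich~\cite[Prop.~8]{CDKU} removed the random step and obtained $C=2+\sqrt2$, still using both the Kiefer--Wolfowitz theorem and the barrier method; see also the surveys~\cite{DKT,KU}. We need neither stage. The subsampling approach also yields results in $L_p(\mu)$ for a prescribed measure $\mu$, which we do not consider.
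\end{remark}

\begin{remark}[Exchange arguments]\label{rem:exchange}
Choosing points by a maximal determinant goes back to Fekete and Auerbach. The arguments closest to ours maximize the Gram determinant over a \emph{fixed} number $m$ of vectors from a finite family and analyze the exchange of one vector for another. This gives the factor $\sqrt{n/(m-n+1)}$ of Theorem~\ref{thm:disc}, see de~Hoog and Mattheij~\cite{dHM} and Mikhalev and Oseledets~\cite[Sec.~4.1]{MO}. Following~\cite{MSTX}, Bhaskara, Mahabadi and Vakilian~\cite[Sec.~3]{BMV} use exchanges to construct the \emph{volumetric spanners} of~\cite{HK}, and pass from $\ell_2$- to $\ell_1$-bounds on the coefficients. For finite $D$, the upper bounds above are therefore implicit in these works, and we claim neither the constant nor the use of determinants as new. In a kernel setting, Neumayer and Ullrich~\cite{NU} recently used D-optimal designs with oversampling to bound sampling widths, with the sharp factor $(m+1)/(m-n+1)$.

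An exchange is a rank-two perturbation. In~\cite{MO} it is handled by a Cauchy--Binet identity for $m+1$ vectors and a Schur complement, and in~\cite{BMV} by the Sherman--Morrison formula and a summation over all $m$ exchanges. Our simplification is to replace the size constraint by a penalty, in the manner of a Lagrange multiplier. The exchange step then disappears, and only the identity matrix and its rank-one perturbations have to be considered. We are not aware of an earlier use of this device for the present problem.
\end{remark}

\begin{remark}[Oversampling]\label{rem:oversampling}
For $c>1$, $m=\lfloor cn\rfloor$ and small $\eps$, Theorem~\ref{thm:LS} gives the constant $C=\sqrt{c/(c-1)}$. For $1+1/n<c\le2$, the constant in~\cite{KPUU} is $60\,(c-1)^{-3/2}$. The case $m=n$ recovers Novak's bound, and letting $m$ be large in Theorem~\ref{thm:disc} recovers the Kiefer--Wolfowitz inequality from Remark~\ref{rem:subsampling}.
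\end{remark}

\section{On maximizers of a penalized Gram determinant}\label{sec:det}

Let $D$ be a set and let $V_n\subset B(D)$ have dimension $n\ge1$. We view a basis $b=(b_1,\dots,b_n)^\top$ of $V_n$ as a bounded map from $D$ to $\C^n$. The Gram matrix of a finite multiset $Y\subset D$ in this basis is
\[
 G_Y\,:=\,\sum_{y\in Y}b(y)\,b(y)^*.
\]
Sums and cardinalities are taken with multiplicity. In the next statement, $q$ is the penalty per point, and the tolerance $\theta$ allows for a supremum that is not attained.

\begin{prop}\label{prop:det}
Let $q>\theta>1$. There are a finite multiset $X\subset D$ and a basis $b$ of $V_n$ such that $G_X=I_n$,
\[
 \|b(x)\|_2^2\,<\,\theta q-1\quad\text{for all }x\in D,
 \qquad\text{and}\qquad
 |X|\,<\,\frac{n}{1-\theta/q}\,.
\]
\end{prop}

\begin{proof}
\emph{Step 1.} Start with any basis $b$ and put
\[
 \Phi(Y)\,:=\,q^{-|Y|}\det G_Y .
\]
The supremum of $\Phi$ over all finite multisets is finite, since $b$ is bounded and hence $\det G_Y=\mathcal O(|Y|^n)$. It is positive, since the linear independence of $b_1,\dots,b_n$ means that the vectors $b(y)$ span $\C^n$, so that some $G_Y$ is positive definite. We can thus choose $X$ with $\Phi(X)>0$ and
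\begin{equation}\label{eq:max}
 \Phi(Y)\,<\,\theta\,\Phi(X)\qquad\text{for all } Y.
\end{equation}
Replacing $b$ by $G_X^{-1/2}b$ multiplies $\Phi$ by a positive constant and so preserves~\eqref{eq:max}. Hence we may assume that $G_X=I_n$.

\smallskip

\emph{Step 2.} If $Y$ arises from $X$ by adding or removing one point $x$, then $G_Y=I_n\pm b(x)b(x)^*$. By~\eqref{eq:rank-one}, inequality~\eqref{eq:max} becomes
\begin{align*}
 q^{-1}\big(1+\|b(x)\|_2^2\big)&<\theta\qquad\text{for all }x\in D,\\
 q\,\big(1-\|b(x)\|_2^2\big)&<\theta\qquad\text{for all }x\in X.
\end{align*}
The first line is the claimed bound on $b$. The second line gives
\[
 |X|\,(1-\theta/q)\,<\,\sum_{x\in X}\|b(x)\|_2^2\,=\,\tr G_X\,=\,n.\qedhere
\]
\end{proof}

The projection is now the usual expansion in an orthonormal basis.

\begin{lemma}\label{lem:proj}
If $G_X=I_n$, then $Pf:=\sum_{y\in X}f(y)\,\varphi_y$ with $\varphi_y(x):=b(y)^*b(x)$ is a projection onto $V_n$. For all $f\in B(D)$ and $x\in D$, it satisfies
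\begin{equation}\label{eq:pointwise}
 |Pf(x)|\,\le\,\|b(x)\|_2\,\Big(\sum_{y\in X}|f(y)|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:proj} and Theorem~\ref{thm:main}]
Each $\varphi_y$ lies in $V_n$, and for $f=c^\top b$ with $c\in\C^n$ we have $Pf=c^\top G_X\,b=f$. The Cauchy--Schwarz inequality gives~\eqref{eq:pointwise}, because
\[
 \sum_{y\in X}|\varphi_y(x)|^2\,=\,b(x)^*G_X\,b(x)\,=\,\|b(x)\|_2^2.
\]

For Theorem~\ref{thm:main}, take $q=3$ and $\theta=3/2$ in Proposition~\ref{prop:det}. Then $|X|<2n$ and $\|b(x)\|_2^2<7/2$, so~\eqref{eq:pointwise} yields $\|P\|\le\sqrt{7n}$. To have exactly $2n$ terms, append arbitrary points $x_i$ with $\varphi_i=0$.
\end{proof}

\section{Discretization and least squares with any oversampling}\label{sec:disc}

The sharp constants are obtained by taking the tolerance close to one.

\begin{proof}[Proof of Theorems~\ref{thm:disc} and~\ref{thm:LS}]
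Apply Proposition~\ref{prop:det} with
\[
 \theta=\sqrt{1+\frac{\eps}{m+1}}
 \qquad\text{and}\qquad
 q=\theta\cdot\frac{m+1}{m-n+1}\,.
\]
Then $1-\theta/q=n/(m+1)$, so $|X|<m+1$, that is, $|X|\le m$. Moreover,
\[
 \|b(x)\|_2^2\,<\,\theta q-1\,=\,\frac{n+\eps}{m-n+1},\qquad x\in D.
\]
Let $P$ be the projection from Lemma~\ref{lem:proj}. For $f\in V_n$ we have $Pf=f$, and~\eqref{eq:pointwise} gives Theorem~\ref{thm:disc}. For general $f\in B(D)$, the sum in~\eqref{eq:pointwise} is at most $m\|f\|_\infty^2$, so $P$ obeys the norm bound of Theorem~\ref{thm:LS}.

To identify $P$, note that $G_X=I_n$ says that $b_1,\dots,b_n$ are orthonormal for the semi-inner product $\langle f,g\rangle:=\sum_{y\in X}f(y)\overline{g(y)}$. Since $Pf=\sum_{k=1}^n\langle f,b_k\rangle\,b_k$, we have $P=A(X,V_n)$. Finally, the choice $m=2n$ and $\eps=1$ gives $\|P\|\le\sqrt{2n}$.
\end{proof}

\section{Consequences for optimal recovery and sharpness}\label{sec:OR}

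\subsection{Sampling and Kolmogorov numbers}

For a class $F\subset B(D)$, the linear sampling numbers and the Kolmogorov numbers are
\begin{align*}
 g_m^{\rm lin}(F)&:=\inf_{\substack{x_1,\dots,x_m\in D\\ \varphi_1,\dots,\varphi_m\in B(D)}}\
 \sup_{f\in F}\,\Big\|f-\sum_{i=1}^m f(x_i)\,\varphi_i\Big\|_\infty,\\
 d_n(F)&:=\inf_{\substack{V_n\subset B(D)\\ \dim V_n=n}}\ \sup_{f\in F}\ \inf_{g\in V_n}\|f-g\|_\infty.
\end{align*}
Inserting Theorem~\ref{thm:LS} into~\eqref{eq:lebesgue}, letting $\eps\to0$ and taking the infimum over $V_n$, we get
\[
 g_m^{\rm lin}(F)\,\le\,\bigg(1+\sqrt{\frac{mn}{m-n+1}}\,\bigg)\,d_n(F),\qquad m\ge n.
\]
For $m=n$ this is Novak's inequality~\cite[Prop.~1.2.5]{Novak} with its factor $1+n$. For $m=2n$ it is the corresponding bound of~\cite{KPUU}, now with a factor below $1+\sqrt{2n}$.

\subsection{Sharpness of the norm bounds}

For $V_n\subset B(D)$, take the infimum of $\|P\|$ over all sampling projections onto $V_n$ with $m$ samples. Let $\Lambda(n,m)$ be the supremum of this quantity over all $D$ and all $n$-dimensional $V_n$. By Theorem~\ref{thm:LS},
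\begin{equation}\label{eq:upper}
 \Lambda(n,m)\,\le\,\sqrt{\frac{mn}{m-n+1}}\,,\qquad m\ge n.
\end{equation}

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
 \item If $n\le m<2n$, then $\Lambda(n,m)\ge\frac14\sqrt{\frac{mn}{m-n+1}}$.
 \item If $m=2n$ and $2n+1$ is a prime congruent to $3$ modulo $4$, then equality holds in~\eqref{eq:upper}. Consequently, the smallest admissible constant in Theorem~\ref{thm:main} is $C=\sqrt2$.
\end{enumerate}
\end{theorem}

We use the standard device of a function that peaks at an unsampled point, compare~\cite[Sec.~3.4]{BMV}. A Fourier matrix also appears in the extremal example of~\cite[Sec.~3]{NU}. The space in part~(2) comes from the well-known equiangular frame of quadratic residues, see e.g.~\cite{XZG}. Equiangular frames play a similar role for ordinary projection constants~\cite{KLL}.

\begin{proof}
In both examples, $|D|=m+1$, and we find a number $L$ with the following property: for each $x\in D$ there is $g\in V_n$ with
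\begin{equation}\label{eq:peak}
 g(x)=L\qquad\text{and}\qquad |g(y)|\le1\quad\text{for all }y\ne x.
\end{equation}
This implies $\Lambda(n,m)\ge L$. Indeed, a sampling projection $P$ with $m$ samples omits some point $x$. Let $f$ agree with the corresponding $g$ outside $x$, and put $f(x)=0$. Then $\|f\|_\infty\le1$ and $Pf=Pg=g$, so $\|P\|\ge L$.

\smallskip

(1) Put $k:=m-n+1$. Since $k\le n$, we have $m+1\ge2k$ and therefore
\[
 r:=\Big\lfloor\frac{m+1}{2k}\Big\rfloor\,\ge\,\frac{m+1}{4k}\,.
\]
Partition $D$ into blocks $A_1,\dots,A_k,B_1,\dots,B_k$ with at least $r$ points each. Let $s_A(f),s_B(f)\in\C^k$ be the vectors of the sums of $f$ over the blocks $A_j$ and $B_j$, respectively. Let $U$ be the unitary Fourier matrix of size $k$, whose entries have modulus $k^{-1/2}$, and define
\[
 V_n:=\{f\in B(D)\colon\ s_B(f)=U s_A(f)\}.
\]
The map $s_B-Us_A$ is onto $\C^k$, so this space has dimension $m+1-k=n$.

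For $x\in A_j$, let $g(x)=r\sqrt k$, let $g$ vanish on the rest of $A_1\cup\dots\cup A_k$, and let $g$ take the constant value $r\sqrt k\,U_{\ell j}/|B_\ell|$ on each $B_\ell$. Then $g\in V_n$, and~\eqref{eq:peak} holds with $L=r\sqrt k$. For $x\in B_j$, interchange the two families of blocks and use $U^*$. Hence
\[
 \Lambda(n,m)\,\ge\,r\sqrt k\,\ge\,\frac{m+1}{4\sqrt k}\,\ge\,\frac14\sqrt{\frac{mn}{k}}\,.
\]

\smallskip

(2) Let $p=2n+1$ and $D=\Z/p\Z$, and let $Q$ be the set of the $n$ nonzero squares modulo $p$. The characters $y\mapsto e^{2\pi i jy/p}$, $j\in Q$, span a translation-invariant space $V_n$ of dimension $n$. Their sum $h$ satisfies $h(0)=n$. For $y\ne0$, the evaluation of quadratic Gauss sums for primes $p\equiv3\pmod 4$, see~\cite[Ch.~6]{IR}, gives
\[
 1+2h(y)\,=\,\sum_{t=0}^{p-1}e^{2\pi i t^2y/p}\,=\,\pm i\sqrt p\,.
\]
Thus $|h(y)|^2=(p+1)/4=(n+1)/2$. The function $g=\sqrt{2/(n+1)}\;h(\cdot-x)$ therefore satisfies~\eqref{eq:peak} with $L=\sqrt{2n^2/(n+1)}$, which is the right-hand side of~\eqref{eq:upper}. There are infinitely many primes $p\equiv3\pmod4$, and $L/\sqrt n\to\sqrt2$ along them.
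\end{proof}

\end{document}
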